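\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{MainTheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\def\git{/\!\!/}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\cH{\mathcal H}

\title[Invariant Hilbert schemes of Popov's varieties]
{The invariant Hilbert scheme of Popov's $SL(2)$-varieties:
a short proof of Kubota's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kubota proved that the invariant Hilbert scheme $\cH$ attached to a singular
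$3$-dimensional affine normal quasihomogeneous $SL(2)$-variety $E$ is the
minimal resolution of a weighted blow-up of $E$. We give a short proof, valid
whether or not $E$ is toric. Working directly with the functor of points, we
cover $\cH$ by copies of $\C^3$ and write down the universal ideal on each.
\end{abstract}

\maketitle

\section*{Introduction}

Let $E=E_{l,m}$ be the $3$-dimensional affine normal quasihomogeneous
$SL(2)$-variety that has height $l=p/q$ (in lowest terms) and degree $m$ in
Popov's classification \cite{P}. We take $l<1$, which is the case where $E$ has
a singular point $O$ to blow up. By Batyrev and Haddad
\cite[Theorem 1.6]{BH}, $E$ is the categorical quotient of
\[
H_{q-p}=\{X_0^{q-p}=X_1X_4-X_2X_3\}\subset\C^5
\]
by the group $G=\C^*\times\mu_m$. They also studied the weighted blow-up $E'$
of $E$ at $O$ determined by an extra $\C^*$-action. Locally, $E'$ is the
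product of a line and a cyclic quotient surface singularity. Resolving the
surface minimally gives the \emph{minimal resolution} $\widetilde{E'}$ of $E'$.

Let $h$ be the Hilbert function of the general fibers of $H_{q-p}\to E$, and put
$\cH=\Hilb^G_h(H_{q-p})$. The Hilbert--Chow morphism $\gamma:\cH\to E$ is
invertible over the open orbit $\mathfrak U\subset E$, and the closure of
$\gamma^{-1}(\mathfrak U)$ is the main component $\cH^{main}$. Kubota
determined $\cH$ in \cite{Ku1} when $E$ is toric and in \cite{Ku2} when it is
not. Our purpose is to reprove her result, treating the two cases together.

\begin{MainTheorem}[Kubota]
For all $l<1$ and all $m$:
\begin{itemize}
\item[\rm(i)] there is an $SL(2)\times\C^*$-equivariant isomorphism
$\cH^{main}\cong\widetilde{E'}$ over $E$;
\item[\rm(ii)] the scheme $\cH$ is smooth and equal to $\cH^{main}$.
\end{itemize}
\end{MainTheorem}

The proof in \cite{Ku2} embeds $\widetilde{E'}$ in a projective space over $E$
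and maps $\cH$ to the same space. This needs generators of certain modules of
covariants, which are found by a long analysis of remainders in the Euclidean
algorithm. Injectivity is then checked orbit by orbit, and (ii) comes from the
tangent spaces at the Borel-fixed points.

We avoid these steps by classifying families instead of closed points. Locally
on the base and up to $SL(2)$, the coordinates $X_1$ and $X_3$ are scalar
multiples of $X_2$ and $X_4$. In the three remaining variables the invariant
Laurent monomials form a lattice of rank two. Each Hirzebruch--Jung chart
provides a basis of this lattice, and the basis provides three binomial
equations. The one combinatorial fact we need, Lemma \ref{key}, shows that
these equations leave at most one monomial in each weight. It follows that
they define the family, so that the charts of $\widetilde{E'}$ represent open
subfunctors of $\cH$. This gives (i) and (ii) simultaneously.

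Several ingredients come from earlier work. The monomials $M_i$ and the
integers $n_i$ below are Kubota's, and Proposition \ref{gen} is the form in
which we need \cite[Lemma 4.3]{Ku1} and \cite[Theorem 6.1]{Ku2}. We prove its
first part as she does, and its second part differently. Charts given by three
binomials are standard for the $G$-Hilbert scheme of a finite cyclic subgroup
of $GL(2)$; see Ito--Nakamura \cite{IN}, Reid \cite[\S6]{R}, Kidoh \cite{Ki},
and the summary in \cite[\S4.1]{N}. Lemma \ref{key} adapts that idea to three
variables and an infinite group. A closely related general result is the
theorem of Maclagan and Thomas \cite{MT} that the toric Hilbert scheme of a
rank two lattice is smooth and irreducible. No result of the papers cited in
this paragraph is assumed in our proof.

In \S\ref{s-gen} we state the general facts that we quote. In
\S\ref{s-blowup} we put coordinates on $E'$ and on its resolution. The
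combinatorial lemma is in \S\ref{s-weight}, the charts of $\cH$ are computed
in \S\ref{s-ideal}, and \S\ref{s-proof} concludes the proof.

\section{Generalities on invariant Hilbert schemes and toric surfaces}
\label{s-gen}

Let a diagonalizable group $G$ act on an irreducible affine variety
$X=\Spec S$, so that $S$ is graded by the characters of $G$, which we call
\emph{weights}. Suppose that the general fibers of $\pi:X\to X\git G$ have
Hilbert function $h\equiv1$. For a noetherian $\C$-algebra $R$, an
\emph{$R$-point} of $\Hilb^G_h(X)$ is a graded quotient algebra
$Q=\bigoplus_\chi Q_\chi$ of $R\otimes S$ in which every $Q_\chi$ is an
invertible $R$-module. In particular $Q_0=R$, and the homomorphism
$S^G\to Q_0$ defines the Hilbert--Chow morphism $\gamma$.

\begin{theorem}[{\cite{AB}, \cite[Theorem 2.11, Propositions 3.10 and 3.15]{B}}]
\label{hilb}
This functor is represented by a quasiprojective scheme. The morphism $\gamma$
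is an isomorphism over the flat locus of $\pi$, and it is equivariant for any
algebraic group action on $X$ that commutes with $G$.
\end{theorem}

We say that an element of $S_\chi$ \emph{generates} at $Q$ if its image
generates the $R$-module $Q_\chi$. This is an open condition, and the image is
then a basis of $Q_\chi$.

We also use the classical description of the Hirzebruch--Jung resolution.

\begin{theorem}[{\cite[\S\S10.2 and 10.4]{CLS}, \cite[\S2.6]{F}}]\label{HJ}
Let $\sigma$ be a $2$-dimensional strictly convex rational cone in a lattice of
rank two. Let $v_0,\dots,v_{r+1}$ be the successive lattice points on the
bounded edges of the convex hull of the non-zero lattice points of $\sigma$.
Then:
\begin{itemize}
\item[\rm(i)] $v_0$ and $v_{r+1}$ are the primitive generators of $\sigma$, and
each pair $v_{i-1},v_i$ is a basis of the lattice;
\item[\rm(ii)] $v_{i-1}+v_{i+1}=c_iv_i$ with $c_i\geq2$ for $1\leq i\leq r$;
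\item[\rm(iii)] subdividing $\sigma$ along the $v_i$ gives the minimal
resolution of the toric surface of $\sigma$.
\end{itemize}
\end{theorem}

\section{The weighted blow-up and its minimal resolution}\label{s-blowup}

From now on $S=\C[H_{q-p}]$ and $G=\C^*\times\mu_m$, so that $\C[E]=S^G$. The
group $SL(2)$ fixes $X_0$ and multiplies the matrix
$\left(\begin{smallmatrix}X_1&X_3\\X_2&X_4\end{smallmatrix}\right)$ on the
left. The action of $G$ is given by a weight in $\Z\times\Z/m\Z$, and the
extra action of $\C^*$ by a \emph{degree} in $\Z$:
\[
\begin{array}{c|ccc}
 & X_0 & X_1,\ X_2 & X_3,\ X_4\\ \hline
\text{weight} & (1,0) & (-p,-1) & (q,1)\\
\text{degree} & 0 & 1 & -1
\end{array}
\]
Set $x=X_2$, $y=X_4$, $z=X_0$, $s=X_1/X_2$, and $u=z^{q-p}/(xy)$. The equation
of $H_{q-p}$ gives
\begin{equation}\label{coord}
X_1=sx,\qquad X_3=(s-u)y,\qquad S[(xy)^{-1}]=\C[s,x^{\pm1},y^{\pm1},z].
\end{equation}
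The Laurent monomials of weight $0$ in $x,y,z$ form a lattice
\[
\Gamma=\{x^ey^fz^{-n}\;:\; n=qf-pe,\ \ m\mid e-f\},
\]
which we view through $(e,f)$ as a sublattice of index $m$ in $\Z^2$.

The weights of $x$ and $z$ generate $\Z\times\Z/m\Z$, and $x^mz^{mp}$ is
invariant. Hence every weight is the weight of a monomial in $x$ and $z$.
Inverting the invariants $x^mz^{mp}$ and $x^{mq}y^{mp}$ turns $S$ into
$\C[s,x^{\pm1},y^{\pm1},z^{\pm1}]$, whose weight spaces are free of rank one
over $\C[s][\Gamma]$. Thus $h\equiv1$, and $\C(E)$ is the fraction field of
$\C[s][\Gamma]$. The flat locus of $\pi$ is open, non-empty and
$SL(2)$-stable, so it contains $\mathfrak U$.

Since $p<q$, every non-constant invariant monomial in $X_0,\dots,X_4$ has
positive degree. So $\C[E]$ is positively graded, with vertex $O$, and the
weighted blow-up is
\[
E'=\Proj\bigoplus_{j\geq0}\C[E]_{\geq j}\,T^j .
\]
Let $\Gamma^+\subset\Gamma$ be the monoid defined by $e\geq f$ and $n\leq0$,
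and let $Y=\Spec\C[\Gamma^+]$. The next lemma makes explicit the local product
structure found in \cite[\S3]{BH}.

\begin{lemma}\label{blowup}
The variety $E'$ is covered by the $SL(2)$-translates of the open subset
$E'_\circ=\Spec\C[s][\Gamma^+]=\C\times Y$.
\end{lemma}

\begin{proof}
The invariant $F=x^{mq}y^{mp}$ has degree $d=m(q-p)$. The coordinate ring of
the chart $\{FT^d\neq0\}$ is the part of degree $\geq0$ of
$\C[E][F^{-1}]=S[(xy)^{-1}]^G$. By \eqref{coord} it is $\C[s][\Gamma^+]$.

Suppose that all translates $gF$ vanish at a point of $H_{q-p}$. Then one
column of the matrix is zero, hence $X_0=0$, and hence every non-constant
invariant monomial vanishes there. So $O$ is the only common zero of the $gF$
in $E$. If $F'\in\C[E]$ is homogeneous of degree $\geq j\geq1$, then for large
$k$ we can therefore write $(F')^k=\sum a_g\cdot gF$ with
$a_g\in\C[E]_{\geq kj-d}$. Thus $(F'T^j)^k$ lies in the ideal generated by the
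$(gF)T^d$, and the translates of the chart cover $E'$.
\end{proof}

Let $\tau$ be the cone spanned by $(1,1)$ and $(q,p)$. The functions $e,f,n$
are non-negative on it. Let $w_0,\dots,w_{r+1}\in\Gamma$ be the points that
Theorem \ref{HJ} attaches to $\tau$, starting from $w_0=(1,1)$, and write
\[
w_i=M_i/z^{n_i},\qquad M_i=x^{e_i}y^{f_i}.
\]
So $M_0=xy$, and $M_i$ has weight $(n_i,0)$. By Theorem \ref{HJ} (ii), the
sequences $(e_i)$, $(f_i)$, $(n_i)$ are convex. Since $e_1\geq1=e_0$,
$f_1\geq1=f_0$, and $n_r>0=n_{r+1}$, it follows that
\begin{equation}\label{mono}
M_0\mid M_1\mid\dots\mid M_{r+1},\qquad q-p=n_0>n_1>\dots>n_{r+1}=0 .
\end{equation}
For $1\leq i\leq r+1$ we consider the basis
\[
\xi_i=w_{i-1}^{-1}=z^{n_{i-1}}/M_{i-1},\qquad \eta_i=w_i=M_i/z^{n_i}
\]
of $\Gamma$, and the polynomial ring $R_i=\C[s,\xi_i,\eta_i]\subset\C(E)$.

\begin{lemma}\label{res}
The minimal resolution $\widetilde Y$ of $Y$ is the union of the charts
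$\Spec\C[\xi_i,\eta_i]$, $1\leq i\leq r+1$. In particular, $R_i$ contains
$\C[E]$ and the element $u\in\Gamma^+$.
\end{lemma}

\begin{proof}
The alternating form $\langle(e,f),(e',f')\rangle=(fe'-ef')/m$ is unimodular on
$\Gamma$, and $\langle w_{i-1},w_i\rangle=1$. Put
$\rho_i=\langle w_i,\cdot\,\rangle\in\Hom(\Gamma,\Z)$. The linear forms
$\rho_0$ and $\rho_{r+1}$ are positive multiples of $e-f$ and $-n$, so they
span the cone $\sigma$ of $Y$. Hence the lattice isomorphism
$w\mapsto\langle w,\cdot\,\rangle$ takes $\tau$ to $\sigma$, and the $\rho_i$
are the rays of $\widetilde Y$ by Theorem \ref{HJ} (iii). The basis dual to
$\rho_i,\rho_{i-1}$ is $\xi_i,\eta_i$.
\end{proof}

\begin{remark}\label{def}
Thus $\widetilde{E'}\to E'$ is the equivariant resolution that restricts over
$E'_\circ$ to $\C\times\widetilde Y\to\C\times Y$. In \cite[\S4]{Ku2} it is
introduced as the toroidal spherical variety whose fan is the Hirzebruch--Jung
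subdivision of the cone of $E'$. In \S\ref{s-proof} we check that $\cH$ fits
both descriptions.
\end{remark}

\section{Generators of the weight spaces}\label{s-weight}

Let $\cH_\circ\subset\cH$ be the open subscheme on which $x$ and $y$ generate.
For $1\leq i\leq r+1$, let $\cH_i\subset\cH_\circ$ be the open subscheme on
which $M_{i-1}$ and $z^{n_i}$ also generate. In this section we show that the
translates of the $\cH_i$ cover $\cH$.

By \eqref{mono},
\[
N_i:=\xi_i\eta_i=z^{n_{i-1}-n_i}M_i/M_{i-1}
\]
is a monomial with non-negative exponents. It has weight $0$ and is divisible
by $z$. For a $\C$-algebra $R$ and $\alpha,\beta\in R$, define the graded
algebra
\[
A_i(\alpha,\beta)=R[x,y,z]\big/
\big(z^{n_{i-1}}-\alpha M_{i-1},\ \ M_i-\beta z^{n_i},\ \ N_i-\alpha\beta\big).
\]

\begin{lemma}\label{key}
Fix $1\leq i\leq r+1$. Call a monomial in $x,y,z$ \emph{reduced} if it is
divisible by none of $z^{n_{i-1}}$, $M_i$, $N_i$.
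\begin{itemize}
\item[\rm(i)] There is at most one reduced monomial of each weight.
\item[\rm(ii)] Every weight space of $A_i(\alpha,\beta)$ is a cyclic
$R$-module.
\item[\rm(iii)] Every monomial in $x,y,z$ of weight $(n_{i-1},0)$ is divisible
by $z^{n_{i-1}}$ or by $M_{i-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $M\neq M'$ be monomials of the same weight, and write
$M/M'=\xi_i^a\eta_i^b$ with $a,b\in\Z$. Exchanging $M$ and $M'$ if necessary,
we may assume that $b>0$ or that $a>b=0$. We use \eqref{mono} to show that $M$
is not reduced.
\begin{itemize}
\item If $a>b$, the exponent of $z$ in $M/M'$ is
$an_{i-1}-bn_i\geq n_{i-1}$. So $z^{n_{i-1}}$ divides $M$.
\item If $a=b$, then $M=N_i^bM'$ with $b>0$. So $N_i$ divides $M$.
\item If $a<b$, then $b\geq1$ and the exponent of $x$ in $M/M'$ is
\[
be_i-ae_{i-1}\geq be_i-(b-1)e_{i-1}\geq e_i .
\]
Likewise the exponent of $y$ is at least $f_i$. So $M_i$ divides $M$.
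\end{itemize}

(ii) By \eqref{mono} there are positive integers $\lambda,\lambda'$ with
\[
\frac{n_i}{e_i+f_i}<\frac{\lambda}{\lambda'}<\frac{n_{i-1}}{e_{i-1}+f_{i-1}} .
\]
Define the size of $x^ay^bz^c$ to be $\lambda(a+b)+\lambda'c$. In each of the
three relations, the first monomial has larger size than the second. So a
non-reduced monomial equals, in $A_i(\alpha,\beta)$, an $R$-multiple of a
monomial of the same weight and smaller size. By induction the reduced
monomials span $A_i(\alpha,\beta)$, and (i) applies.

(iii) Since $N_i$ has weight $0$, we may divide by it as often as possible and
assume that the monomial is not divisible by $N_i$. If it is divisible by
$z^{n_{i-1}}$ or by $M_i$, we are done, as $M_{i-1}\mid M_i$. Otherwise it is
reduced. The monomial $M_{i-1}$ is reduced too, because it does not involve $z$
and is a proper divisor of $M_i$. By (i) the two are equal.
\end{proof}

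\begin{proposition}\label{gen}
Let $Q$ be an $R$-point of $\cH$.
\begin{itemize}
\item[\rm(i)] We have $Q_{(-p,-1)}=RX_1+RX_2$ and $Q_{(q,1)}=RX_3+RX_4$.
\item[\rm(ii)] If $Q$ lies in $\cH_\circ$, then $R[x,y,z]\to Q$ is surjective,
\[
Q_{(n_i,0)}=Rz^{n_i}+RM_i\qquad(0\leq i\leq r+1),
\]
and $M_0=xy$ generates at $Q$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) A monomial of weight $(-p,-1)$ involves $X_1$ or $X_2$. A monomial of
weight $(q,1)$ involves $X_3$ or $X_4$, or else is divisible by $X_0^q$ and
hence by $X_0^{q-p}=X_1X_4-X_2X_3$. Therefore $S_{(-p,-1)}=S^GX_1+S^GX_2$ and
$S_{(q,1)}=S^GX_3+S^GX_4$. Now use $Q_0=R$.

(ii) There are unique $s',t'\in R$ such that, in $Q$,
\begin{equation}\label{linear}
X_1=s'x,\qquad X_3=t'y,\qquad\text{and hence}\qquad z^{q-p}=(s'-t')xy .
\end{equation}
The first two equations give the surjectivity. The formula for $Q_{(n_i,0)}$
then follows from Lemma \ref{key} (iii) and $Q_0=R$ if $i\leq r$, and it is
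trivial if $i=r+1$. Its case $i=0$ and the third equation show that $xy$
generates.
\end{proof}

\begin{corollary}\label{cover}
The $SL(2)$-translates of $\cH_\circ$ cover $\cH$, and
$\cH_\circ=\cH_1\cup\dots\cup\cH_{r+1}$.
\end{corollary}

\begin{proof}
It suffices to consider a $\C$-point $Q$. By Proposition \ref{gen} (i), the
images of $(X_1,X_2)$ and $(X_3,X_4)$ in $Q$ give, up to scalars, two non-zero
vectors of $\C^2$. A general element of $SL(2)$ makes both second coordinates
non-zero, that is, it moves $Q$ into $\cH_\circ$.

Now let $Q$ lie in $\cH_\circ$. Since $z^{n_{r+1}}=1$ generates, there is a
least $i\geq1$ such that $z^{n_i}$ generates. By Proposition \ref{gen} (ii),
$M_{i-1}$ generates, so $Q$ lies in $\cH_i$.
\end{proof}

\section{Calculation of the universal ideal}\label{s-ideal}

\begin{theorem}\label{chart}
For $1\leq i\leq r+1$ there is an isomorphism $\cH_i\cong\Spec R_i$ over $E$.
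The ideal of the universal family in $R_i[X_0,\dots,X_4]$ is
\[
\big(X_1-sx,\ \ X_3-(s-u)y,\ \ z^{n_{i-1}}-\xi_iM_{i-1},\ \
M_i-\eta_iz^{n_i},\ \ N_i-\xi_i\eta_i\big),
\]
where $s,u,\xi_i,\eta_i$ are read as coefficients in $R_i$, and
$M_{i-1},M_i,N_i$ as monomials in the variables $x,y,z$.
\end{theorem}

\begin{proof}
Let $Q$ be an $R$-point of $\cH_i$, and take $s',t'$ as in \eqref{linear}.
There are unique $\alpha,\beta\in R$ such that, in $Q$,
\begin{equation}\label{binom}
z^{n_{i-1}}=\alpha M_{i-1},\qquad M_i=\beta z^{n_i}.
\end{equation}
The assignment $Q\mapsto(s',\alpha,\beta)$ commutes with base change, so it
defines a morphism $\theta:\cH_i\to\Spec R_i=\C^3$. We show that $\theta$ is a
monomorphism with a section, and hence an isomorphism.

\emph{Step 1. The triple $(s',\alpha,\beta)$ determines $Q$.} In $Q$ we have
$N_i\in Q_0=R$ and
\[
N_iM_{i-1}=z^{n_{i-1}-n_i}M_i=\beta z^{n_{i-1}}=\alpha\beta M_{i-1}.
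\]
As $M_{i-1}$ is a basis of its weight space, $N_i=\alpha\beta$. We thus get a
graded surjection $A_i(\alpha,\beta)\to Q$. A surjection from a cyclic module
onto an invertible module is bijective, so $A_i(\alpha,\beta)\cong Q$ by Lemma
\ref{key} (ii). By Proposition \ref{gen} (ii), $s'-t'$ is the only $c\in R$
with $z^{q-p}=c\,xy$ in $A_i(\alpha,\beta)$. So $t'$ is determined as well. The
ideal of $Q$ is generated by $X_1-s'x$, $X_3-t'y$, and the three relations of
$A_i(\alpha,\beta)$.

\emph{Step 2. The morphism $\theta$ has a section.} Let $Q$ be the
$R_i$-subalgebra of the domain $\C[s,x^{\pm1},y^{\pm1},z^{\pm1}]$ generated by
$x,y,z$. Since $u\in R_i$, it contains $S$ by \eqref{coord}, so it is a graded
quotient of $R_i\otimes S$. It is also a quotient of $A_i(\xi_i,\eta_i)$, so
its weight spaces are cyclic by Lemma \ref{key} (ii). They are non-zero and
torsion-free, hence free of rank one. Thus $Q$ is an $R_i$-point of $\cH$.

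The equations \eqref{linear} and \eqref{binom} hold in $Q$ with
$(s',t',\alpha,\beta)=(s,s-u,\xi_i,\eta_i)$. Hence $x$ and $y$ generate by
Proposition \ref{gen} (i), and then $M_{i-1}$ and $z^{n_i}$ generate by
Proposition \ref{gen} (ii). So $Q$ lies in $\cH_i$ and is a section of
$\theta$. This section is a morphism over $E$, because $S^G\to Q_0=R_i$ is the
inclusion.
\end{proof}

\begin{example}
Take $l=1/4$ and $m=2$, the running example of \cite{Ku2}. Then $w_0=xy/z^3$,
$w_1=x^3y/z$, and $w_2=x^8y^2$. Besides $X_1=sx$ and $X_3=(s-u)y$, the
equations on the two charts are
\[
\begin{array}{lllll}
\cH_1: & z^3=\xi_1xy, & x^3y=\eta_1z, & x^2z^2=\xi_1\eta_1, &
\text{where } u=\xi_1;\\[2pt]
\cH_2: & z=\xi_2x^3y, & x^8y^2=\eta_2, & x^5yz=\xi_2\eta_2, &
\text{where } u=\xi_2^3\eta_2 .
\end{array}
\]
\end{example}

\section{Proof of Main Theorem}\label{s-proof}

\begin{proof}[Proof of {\rm(ii)}]
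By Corollary \ref{cover} and Theorem \ref{chart}, the scheme $\cH$ is covered
by open subschemes isomorphic to $\C^3$, each of which dominates $E$. Hence
$\cH$ is smooth and $\gamma^{-1}(\mathfrak U)$ is dense in it. So
$\cH=\cH^{main}$.
\end{proof}

\begin{proof}[Proof of {\rm(i)}]
By (ii) and Theorem \ref{hilb}, $\cH$ is an irreducible variety with function
field $\C(E)$. The separated varieties $\cH_\circ$ and $\C\times\widetilde Y$
are covered by the spectra of the same subrings $R_i$ of this field (Theorem
\ref{chart} and Lemma \ref{res}). Therefore
\[
\cH_\circ=\C\times\widetilde Y .
\]
The birational map $\psi:\cH\dashrightarrow E'$ over $E$ is
$SL(2)\times\C^*$-equivariant. On $\cH_\circ$ it is the morphism
$\C\times\widetilde Y\to\C\times Y=E'_\circ$, so it is a morphism everywhere by
Corollary \ref{cover}. Since $\cH_\circ$ is proper over $E'_\circ$, it is
closed as well as dense in $\psi^{-1}(E'_\circ)$, and the two are equal. The
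translates of $E'_\circ$ cover $E'$ by Lemma \ref{blowup}. Hence $\psi$ is the
minimal resolution of $E'$.

It remains to match this with the spherical description in Remark \ref{def}.
Let $\tilde B=B\times\C^*$, where $B\subset SL(2)$ is upper triangular. By
\cite[\S4]{BH}, $\mathfrak U$ is spherical under $SL(2)\times\C^*$, its lattice
of $\tilde B$-eigenfunctions is $\Gamma$, and its colors are $\{x=0\}$ and
$\{y=0\}$. The group $\tilde B$ rescales the elements of $\Gamma$ and acts on
$s$ by affine maps, with its unipotent radical acting by translations. So
$\C\times\widetilde Y$ is $\tilde B$-stable, and its $\tilde B$-stable prime
divisors are the products of $\C$ with the toric divisors of $\widetilde Y$.
Their valuations restrict on $\Gamma$ to $\rho_0,\dots,\rho_{r+1}$. None of
them comes from a color, because $u$ is regular on $\C\times\widetilde Y$ and
has a pole along both colors. Every orbit of $\cH$ meets
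$\C\times\widetilde Y$. Hence no color contains an orbit in its closure, and
the colored fan of $\cH$ is the fan of $\widetilde Y$, without colors. The same
argument applied to $\C\times Y$ shows that $E'$ has the colored cone
$(\sigma,\emptyset)$. A spherical embedding is determined by its colored fan
\cite[Theorem 3.3]{Kn}, so $\cH$ is the variety $\widetilde{E'}$ of
\cite{Ku2}.
\end{proof}

\begin{remark}
We have $\langle w_0,w_{r+1}\rangle=(q-p)/\gcd(m,q-p)$. So $r=0$ exactly when
$q-p$ divides $m$, that is, when $E$ is toric \cite[Corollary 2.7]{BH}. In that
case there is a single chart up to translation, and $\cH\cong E'$ as in
\cite{Ku1}.
\end{remark}

\end{document}
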